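\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title[Maxwell-Klein-Gordon in Lorenz gauge]{Sharp local well-posedness for the Maxwell-Klein-Gordon equations in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $s$ for which the Maxwell-Klein-Gordon equations in Lorenz gauge are locally well-posed in $H^s$ in two and three space dimensions. The range is $s>1/2$ in three dimensions and $s\ge 1/2$ in two. For every other $s$, including the scaling critical exponent in three dimensions, there is norm inflation. The proof combines a quadrilinear null form estimate with a Sobolev multiplier estimate for the gauge function which leads from Coulomb to Lorenz gauge.
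\end{abstract}
\maketitle

\section{Introduction and main results}

Let $n\in\{2,3\}$ and $m\ge0$. We study the Maxwell-Klein-Gordon system
\begin{equation}\label{MKG}
\partial^\nu F_{\mu\nu}=j_\mu,\qquad D^\mu D_\mu\phi=m^2\phi
\end{equation}
for a complex scalar field $\phi$ and a real potential $A=(A_0,\A)$ on $\R^{1+n}$, where
\[
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu,\qquad D_\mu=\partial_\mu-iA_\mu,\qquad j_\mu=\im(\phi\overline{D_\mu\phi}).
\]
The metric is $\mathrm{diag}(-1,1,\dots,1)$. These are the conventions of \cite{P1}; the sign of the current plays no role in the proofs. Solutions are mapped to solutions by the gauge transformations $(\phi,A_\mu)\mapsto(e^{i\chi}\phi,A_\mu+\partial_\mu\chi)$. The scaling critical exponent for $\phi(0)\in H^s$ is $s=\frac n2-1$.

In Coulomb gauge and for $n=3$, Klainerman and Machedon \cite{KM} proved global well-posedness for finite energy data. Local well-posedness was extended to $s>3/4$ by Cuccagna \cite{C} and to $s>1/2$ by Machedon and Sterbenz \cite{MS}, who discovered a cancellation between the elliptic and the hyperbolic part of the potential. For $n=2$, Czubak and Pikula \cite{CP} reached $s>1/2$.

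The Lorenz gauge $\partial^\mu A_\mu=0$ is harder, because the potential is less regular than its data. Selberg and Tesfahun \cite{ST1} treated finite energy data for $n=3$, and Pecher \cite{P1} proved local well-posedness for $s>3/4$ and $n=2,3$. For $n=2$ he later obtained $s>1/2$, also allowing rougher data for the potential \cite{P3}. For $n=3$ he came arbitrarily close to scaling in Fourier-Lebesgue spaces \cite{P2}, but in Sobolev spaces $s>3/4$ has remained the best result we know of. More is known for the Maxwell-Dirac system in Lorenz gauge. It is well-posed above the charge class for $n=3$ by d'Ancona, Foschi and Selberg \cite{AFS}, well-posed in the charge class for $n=2$ by d'Ancona and Selberg \cite{AS}, and ill-posed below it by Selberg and Tesfahun \cite{ST2}.

We find the exact range for \eqref{MKG} in Lorenz gauge in both dimensions. As in \cite{ST1,P1}, the residual gauge freedom is fixed by taking data
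\begin{equation}\label{data}
(\phi,\partial_t\phi)(0)=(\phi_0,\phi_1),\quad (A_0,\partial_tA_0)(0)=(0,0),\quad (\A,\partial_t\A)(0)=(\mathbf a,\dot{\mathbf a}),
\end{equation}
which have to satisfy
\begin{equation}\label{constr}
\dv\mathbf a=0,\qquad \dv\dot{\mathbf a}=\im(\phi_0\overline{\phi_1}).
\end{equation}
Let $P$ be a smooth radial Fourier cutoff with symbol $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$, and put
\[
\|f\|_{Z^a}=\|Pf\|_{L^\infty}+\|(1-P)f\|_{H^a}.
\]
Let $\mathcal D^s$ be the set of $(\phi_0,\phi_1,\mathbf a,\dot{\mathbf a})\in H^s\times H^{s-1}\times Z^s\times Z^{s-1}$ satisfying \eqref{constr}. It contains the data of \cite{P1} in both dimensions. We call data \emph{smooth} if they lie in every $\mathcal D^k$. We write $A^{hom}$ for the free wave with the data of $A$, and $F^{hom}$ for its field.

\begin{theorem}\label{T1}
Let $n=3$ and $s>\frac12$, or $n=2$ and $s\ge\frac12$. Let $0\le r<\min(s,2s-\frac{n+1}4)$. For every $R>0$ there is $T>0$ with the following properties.
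\begin{itemize}
\item[(i)] Smooth data of norm less than $R$ in $\mathcal D^s$ have a unique smooth solution of \eqref{MKG}, \eqref{data} in Lorenz gauge on $[0,T]$.
\item[(ii)] These data are dense in the ball of radius $R$ of $\mathcal D^s$, and the map from the data to
\[
(\phi,\ \partial_t\phi,\ F-F^{hom},\ A-A^{hom})\in C([0,T],H^s\times H^{s-1}\times H^{s-1}\times H^r)
\]
is Lipschitz continuous. It therefore has a unique continuous extension to the whole ball.
\item[(iii)] Higher regularity of the data persists on $[0,T]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $n=3$ and $s\le\frac12$, or $n=2$ and $s<\frac12$. For all $\epsilon>0$ and $t_0\in(0,1]$ there is a smooth solution of \eqref{MKG}, \eqref{data} in Lorenz gauge on $[0,t_0]$ with $\mathbf a=0$ and
\[
\|\phi_0\|_{H^s}+\|\phi_1\|_{H^{s-1}}+\|\dot{\mathbf a}\|_{H^{s-1}}<\epsilon,
\]
such that $\|\phi(t_0)\|_{H^{1/2}}>1/\epsilon$ if $s=\frac12$, and $\|(1-P)F(t_0)\|_{H^{s-1}}>1/\epsilon$ if $s<\frac12$.
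\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item The Fourier transform of $F-F^{hom}$ is bounded near $\xi=0$. Hence the low frequency conditions imposed on $F$ in \cite{P1} are preserved.
\item The rough solutions satisfy the Lorenz condition and Maxwell's equations in the sense of distributions, with $A\in C_tL^2_{loc}$ and $D_\mu\phi\in C_tH^{s-1}$. For $s$ near $\frac12$, the product $A^\mu D_\mu\phi$ in the second equation is defined as the distributional limit along smooth solutions. Uniqueness is asserted among such limits. Each of them is a gauge transform of the solution in Theorem \ref{T3}, which is unique in a wave-Sobolev space.
\item The inflation for $n=3$, $s=\frac12$ is caused by the Lorenz gauge. Theorem \ref{T2} does not decide the critical problem in Coulomb gauge.
\end{itemize}

We first solve the system in a variant of the Coulomb gauge. For $n=3$ this step is a version of the theorem of \cite{MS} and uses their cancellation, expressed through a quadrilinear form as in \cite{AFS}. We give a short independent proof, which covers $m\ge0$, large data and the endpoint for $n=2$. We then change the gauge. Selberg \cite{S} pointed out this possibility and the regularity problem it raises; the formula for the gauge function is classical, see \cite{J}. For $n=3$ and $s\le3/4$ our Sobolev bounds do not place the gauge function in an algebra $H^{3/2+}$. We show that it is nevertheless a multiplier on $H^s$.

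Section 2 contains the null structure and Section 3 the local theory in the auxiliary gauge. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Null structure}

\noindent{\bf The auxiliary gauge.}
Write $\pi=D_0\phi$ and $\rho=j_0=\im(\phi\bar\pi)$, and let $\mathbb P$ be the projection onto divergence-free fields. We use the Coulomb gauge at high frequencies and the temporal gauge at low frequencies:
\begin{gather}
A_0=(1-P)(-\Delta)^{-1}\rho,\qquad \A=\B+\C,\qquad \C=\int_0^tP\nabla\Delta^{-1}\rho\,dt',\label{a1}\\
\partial_t\phi=\pi+iA_0\phi,\qquad \partial_t\pi=(\Delta-m^2)\phi+iA_0\pi-2i\A\cdot\nabla\phi-(i\dv\C+|\A|^2)\phi,\label{a2}\\
(\partial_t^2-\Delta)\B=\mathbb P\big(\im(\phi\overline{\nabla\phi})+|\phi|^2\A\big).\label{a3}
\end{gather}
The data are $(\phi,\pi,\B,\partial_t\B)(0)=(\phi_0,\phi_1,\mathbf a,\mathbf b)$, where $\dv\mathbf a=\dv\mathbf b=0$. A smooth solution solves \eqref{MKG}. Indeed, \eqref{a2} is the Klein-Gordon equation and implies $\partial_t\rho=\partial^kj_k$. Maxwell's equations then follow from \eqref{a3} and
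\begin{equation}\label{F}
F_{0k}=\partial_tB_k+\partial_k\Delta^{-1}\rho,\qquad F_{kl}=\partial_kB_l-\partial_lB_k .
\end{equation}

Let $\Lambda=\la\nabla\ra$ and $u_\pm=\frac12(\Lambda^{1/2}\phi\mp i\Lambda^{-1/2}\pi)$. Then $\phi=\Lambda^{-1/2}(u_++u_-)$ and $\pi=i\Lambda^{1/2}(u_+-u_-)$, and \eqref{a2} becomes
\begin{gather}
(\partial_t\mp i\Lambda)u_\pm=\tfrac i2\Lambda^{1/2}(A_0\phi)\pm\tfrac12\Lambda^{-1/2}(A_0\pi-2\B\cdot\nabla\phi)\pm\tfrac12\Lambda^{-1/2}\mathcal E,\label{half}\\
\mathcal E=-2\C\cdot\nabla\phi-(\dv\C)\phi+i(|\A|^2+m^2-1)\phi.\nonumber
\end{gather}

For functions $u_1,u_2$ carrying signs $\pm_1,\pm_2$, define $\mathcal R(u_1,u_2)$ and $\mathcal J(u_1,u_2)$ by inserting into the product $u_1\overline{u_2}$ the symbols
\[
\mathsf r_{12}=\frac{\pm_1\la\xi_1\ra\pm_2\la\xi_2\ra}{\la\xi_1\ra^{1/2}\la\xi_2\ra^{1/2}},\qquad
\mathsf j_{12}=\frac{(\xi_1+\xi_2)^\perp}{\la\xi_1\ra^{1/2}\la\xi_2\ra^{1/2}} .
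\]
Here $\perp$ denotes the component orthogonal to $\xi=\xi_1-\xi_2$. Then
\[
\rho=-\tfrac12\sum\mathcal R(u_{\pm_1},u_{\pm_2}),\qquad \mathbb P\im(\phi\overline{\nabla\phi})=-\tfrac12\sum\mathcal J(u_{\pm_1},u_{\pm_2}).
\]
The first two terms on the right of \eqref{half}, with sign $\pm_4$ and integrated against $\overline{u_4}$, give
\begin{equation}\label{pair}
\pm_4\frac i2\sum_{\pm_3}\iint \big(A_0\,\mathcal R(u_{\pm_3},u_4)-\B\cdot\mathcal J(u_{\pm_3},u_4)\big)\,dx\,dt .
\end{equation}

Fix $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[-1,1]$. Let $G$ be convolution in time with $1_{t>0}\,\zeta(t)|\nabla|^{-1}\sin(t|\nabla|)$. The contribution to \eqref{pair} of $A_0$ and of the quadratic part of $\B$ is a linear combination of the forms
\[
Q=\iint \Big((1-P)(-\Delta)^{-1}\mathcal R(u_1,u_2)\;\mathcal R(u_3,u_4)-G\mathcal J(u_1,u_2)\cdot\mathcal J(u_3,u_4)\Big)dx\,dt .
\]
With $(\tau,\xi)=(\tau_1-\tau_2,\xi_1-\xi_2)=(\tau_4-\tau_3,\xi_4-\xi_3)$, the symbol of $Q$ is
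\[
q=q_E-q_M,\qquad q_E=(1-P(\xi))|\xi|^{-2}\mathsf r_{12}\mathsf r_{34},\qquad q_M=\widehat G(\tau,\xi)\,\mathsf j_{12}\cdot\mathsf j_{34}.
\]

\medskip\noindent{\bf The symbol of $Q$.}
The letters $N$ and $L$ denote dyadic numbers $\ge1$. For $1\le j\le4$ put
\[
e_j=\pm_j|\xi_j|,\quad \omega_j=\xi_j/e_j,\quad \theta_{jk}=|\omega_j-\omega_k|,\quad \alpha_j=\sin\angle(\xi,\xi_j).
\]
We localize to
\[
\la\xi_j\ra\sim N_j,\quad \la\tau_j-e_j\ra\sim L_j,\quad \la\xi\ra\sim N_0,\quad \la|\tau|-|\xi|\ra\sim L_0 .
\]
Let $L^{12}=\max(L_1,L_2)$ and $N_{\min}=\min(N_1,\dots,N_4)$. Symbols such as $L^{34}$, $N^{12}_{\min}$, $N^{012}_{\min}$ have the corresponding meaning. The pair $(1,2)$ is called \emph{high} if $N^{12}_{\min}\gg N_0$. In that case $N_1\sim N_2$; otherwise $N_{\max}^{12}\sim N_0$. The same terminology applies to $(3,4)$.

The function $\int_0^\infty\zeta(t)e^{-ity}dt$ is bounded and equals $(iy)^{-1}+O(y^{-2})$. Therefore
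\begin{equation}\label{G}
|\widehat G|\lesssim\frac1{N_0L_0},\qquad \widehat G=\frac1{|\xi|^2-\tau^2}+O\Big(\frac1{N_0L_0^2}\Big)\quad\text{if }N_0,L_0\gg1 .
\end{equation}
Since $|\xi_1^\perp|=|\xi_2^\perp|$, we have
\begin{equation}\label{rj}
|\mathsf r_{12}|\lesssim\Big(\frac{N^{12}_{\max}}{N^{12}_{\min}}\Big)^{1/2},\qquad
|\mathsf j_{12}|=\frac{2|\xi_k|\alpha_k}{\la\xi_1\ra^{1/2}\la\xi_2\ra^{1/2}}\le2(\alpha_1\alpha_2)^{1/2}\quad(k=1,2).
\end{equation}
Put $\tau_{12}=e_1-e_2$, so that $|\tau-\tau_{12}|\lesssim L^{12}$. The identity
\[
|\xi|^2|\xi_1||\xi_2|\alpha_1\alpha_2=|\xi_1\times\xi_2|^2=\tfrac12\big||\xi|^2-\tau_{12}^2\big|\,|e_1e_2+\xi_1\cdot\xi_2|
\]
gives $\alpha_1\alpha_2\le\big||\xi|^2-\tau_{12}^2\big|/|\xi|^2$. We use this if $|\tau_{12}|\le2|\xi|$, and $\alpha_1\alpha_2\le1$ otherwise, and obtain
\begin{equation}\label{angle}
\alpha_1\alpha_2\lesssim (L_0+L^{12})/N_0 .
\end{equation}
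The same bounds hold for the pair $(3,4)$, with $\tau_{34}=e_4-e_3$.

\begin{lemma}\label{symbol}
Let $N_0\gg1$ and $L^{12}\le L^{34}$, and put $\theta=(L_0/N_0)^{1/2}$. Then $|q|\lesssim w_1+\dots+w_5$, where each $w_k$ is zero outside the stated region:
\begin{align*}
w_1&=(N_0N_{\min})^{-1},\\
w_2&=N_0^{-2}L_0^{-1}(L^{12}L^{34})^{1/2}&&\text{if }L_0\lesssim N_0+L^{34},\\
w_3&=N_0^{-2}(L^{34}/L_0)^{1/2}&&\text{if $(1,2)$ is not high and }L_0\le L^{34},\\
w_4&=N_0^{-2}&&\text{if $(3,4)$ is high and }L^{34}\gtrsim N_3,\\
w_5&=N_0^{-2}\theta^{-1}(\theta_{13}\theta_{24})^{1/2}&&\text{if }L_0\lesssim N_0\text{ and }\alpha_1,\alpha_2\lesssim\theta .
\end{align*}
\end{lemma}

\begin{proof}
If one of the pairs is not high, \eqref{rj} gives $|q_E|\lesssim w_1$. The same holds if both are high and one has opposite signs, because for that pair $|\mathsf r|\lesssim N_0/N_{\min}$. There remains the configuration
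\[
\text{(H)}\qquad\text{both pairs are high, }\ \pm_1=\pm_2,\ \pm_3=\pm_4,
\]
in which $|q_E|\lesssim N_0^{-2}$. By \eqref{G}, \eqref{rj} and \eqref{angle},
\begin{equation}\label{qM}
|q_M|\lesssim\frac{(\alpha_1\alpha_2\alpha_3\alpha_4)^{1/2}}{N_0L_0}\lesssim\frac{(L_0+L^{12})^{1/2}(L_0+L^{34})^{1/2}}{N_0^2L_0}.
\end{equation}

\noindent{\bf Case 1:} $L_0\lesssim L^{12}$. Then $|q_M|+N_0^{-2}\lesssim w_2$.

From now on let $L_0\gg L^{12}$.

\noindent{\bf Case 2:} $(1,2)$ is not high. Then \eqref{qM} gives $|q_M|\lesssim w_1+w_3$.

\noindent{\bf Case 3:} $(1,2)$ is high and $\pm_1\ne\pm_2$. Then $|\tau_{12}|\sim N_1$, so $L_0\gtrsim N_1$ and $|q_M|\lesssim w_1$.

\noindent{\bf Case 4:} $(1,2)$ is high and $\pm_1=\pm_2$. Then $|\tau_{12}|\le|\xi|$, so $L_0+|\tau|\lesssim N_0$. By \eqref{angle}, $\alpha_1\sim\alpha_2\lesssim\theta$. Hence $|q_M|\lesssim N_0^{-2}\theta^{-1}|\mathsf j_{34}|$.

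\noindent{\bf Case 4a:} $\min(\alpha_3,\alpha_4)\gg\theta$. Then $\theta_{13}\ge\alpha_3-\alpha_1\gtrsim\alpha_3$, and likewise $\theta_{24}\gtrsim\alpha_4$. So $|q_M|+N_0^{-2}\lesssim w_5$.

In the remaining subcases $\min(\alpha_3,\alpha_4)\lesssim\theta$.

\noindent{\bf Case 4b:} $(3,4)$ is not high. By \eqref{rj}, $|\mathsf j_{34}|\lesssim\theta(N_0/N^{34}_{\min})^{1/2}$, so $|q_M|\lesssim w_1$.

\noindent{\bf Case 4c:} $(3,4)$ is high and $\pm_3\ne\pm_4$. Then $L^{34}\gtrsim|\tau-\tau_{34}|\gtrsim N_3$ and $|\mathsf j_{34}|\lesssim\theta$, so $|q_M|\lesssim w_4$.

\noindent{\bf Case 4d:} (H) holds and all $\alpha_j\lesssim\theta$. Only here do we use the cancellation between $q_E$ and $q_M$. The vector $v_{12}=(\xi_1+\xi_2)/(e_1+e_2)$ is a convex combination of $\omega_1$ and $\omega_2$, and $\xi\cdot v_{12}=\tau_{12}$. Define $v_{34}$ in the same way. We have $\theta_{12}+\theta_{34}\lesssim\theta N_0/N_{\min}$ and
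\[
|v_{12}^\perp|+|v_{34}^\perp|\lesssim\theta,\qquad 1-|v_{12}|^2\le\theta_{12}^2,\qquad |v_{12}-v_{34}|\le\min(\theta_{13},\theta_{24})+\theta_{12}+\theta_{34}.
\]
Replace $\pm_j\la\xi_j\ra$ by $e_j$ in the numerators of $\mathsf r_{12},\mathsf r_{34}$, and replace $\widehat G$ by $(|\xi|^2-\tau^2)^{-1}$. The errors are $O(N_0^{-2}N_{\min}^{-2})=O(w_1)$ and $O(\theta^2N_0^{-1}L_0^{-2})=O(w_2)$. What remains of $q$ is a bounded multiple of
\[
\frac1{|\xi|^2}-\frac{v_{12}^\perp\cdot v_{34}^\perp}{|\xi|^2-\tau^2}
=\frac{1-|v_{12}|^2+v_{12}^\perp\cdot(v_{12}-v_{34})}{|\xi|^2-\tau^2}+\frac{\tau_{12}^2-\tau^2}{|\xi|^2(|\xi|^2-\tau^2)} .
\]
Here $\big||\xi|^2-\tau^2\big|\sim N_0L_0=N_0^2\theta^2$. So the first term on the right is $O(w_1+w_5)$, and the second is $O(L^{12}N_0^{-2}L_0^{-1})=O(w_2)$.
\end{proof}

\section{Local well-posedness}

Let $X^{\sigma,b}_\pm$ be the space with norm $\|\la\xi\ra^\sigma\la\tau\mp|\xi|\ra^b\widehat u\|_{L^2}$, and $X^{\sigma,b}_\pm[0,T]$ its restriction to $[0,T]$. Throughout, $\sigma=s-\frac12$.

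\begin{theorem}\label{T3}
Let $n,s$ be as in Theorem \ref{T1}. There is $b>\frac12$ such that \eqref{a1}--\eqref{a3}, with data $(\phi_0,\phi_1,\mathbf a,\mathbf b)\in H^s\times H^{s-1}\times Z^s\times Z^{s-1}$, has a unique solution
\[
u_\pm\in X_\pm^{\sigma,b}[0,T],\qquad \A\in C([0,T],Z^s).
\]
The time $T\le1$ depends only on $s$, $m$ and the norm of the data. Moreover $(\B,\partial_t\B)\in C([0,T],Z^s\times Z^{s-1})$. The solution is a Lipschitz function of the data on bounded sets, and higher regularity persists.
\end{theorem}

The only dispersive estimate we need is a form of the improved Strichartz inequality of Klainerman and Tataru \cite{KT}. An unmarked norm is the $L^2$ norm in all variables.

\begin{lemma}\label{Str}
Suppose that $\widehat u$ is supported where $\la\xi\ra\sim N$, $|\tau\mp|\xi||\lesssim L$, and $\xi$ lies in a cube of side $\mu$, with $1\le\mu\lesssim N$. Then
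\[
\|u\|_{L^2_tL^\infty_x}\lesssim(\mu NL\log2\mu)^{1/2}N^{(n-3)/4}\|u\| .
\]
\end{lemma}

\begin{proof}
By Cauchy-Schwarz it suffices to treat a band of width $1$ in $\tau\mp|\xi|$ and to prove the bound without $L$. The case $N\sim1$ is Bernstein's inequality. For $N\gg1$ let $S$ be a smooth multiplier adapted to the band and the cube. Stationary phase in the $n-1$ directions orthogonal to the center of the cube bounds the kernel of $SS^*$ by
\[
C\la t\ra^{-2}\mu^n(1+|t|\mu^2/N)^{-(n-1)/2}.
\]
The integral of this in $t$ is $\lesssim\mu N^{(n-1)/2}\log2\mu$. It dominates $\|SS^*\|_{L^2L^1\to L^2L^\infty}$.
\end{proof}

We shall estimate forms in three or four functions. One of them is the \emph{test function} and the others are the \emph{inputs}. Each function is localized to a frequency $N_j$ and, if it belongs to a space $X_\pm^{\sigma,b}$, to a modulation $L_j$. There will be a parameter $N_0$ such that all $N_j\lesssim N_0$, except possibly for a pair $N_1\sim N_2$ and a pair $N_3\sim N_4$. Let $M$ be the second largest input frequency, and put
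\[
\nu=N_0^{(n-3)/4},\qquad \ell=\log\Big(2+N_0+\sum_{j\ge1}L_j\Big).
\]

\begin{lemma}\label{sum}
Suppose that the norm of each dyadic piece of the form is bounded by a constant times both of
\[
{\rm(A)}\quad \ell^3\nu\prod_{j\ge1} L_j^{1/2},\qquad\qquad{\rm(B)}\quad \min(M,N_0)^3N_0^{-1/2}\prod_{j\ge1} L_j^{1/4}.
\]
Let $0\le\sigma_0\le\sigma$, with $\sigma_0>0$ if $n=3$. Then, for some $b'<\frac12$ depending only on $\sigma_0$, the form is bounded by
\[
C\,\|\text{\rm test function}\|_{(-\sigma)}\sum_{\text{\rm inputs }i}\|u_i\|_{(\sigma)}\prod_{\text{\rm inputs }j\ne i}\|u_j\|_{(\sigma_0)} .
\]
Here $\|\cdot\|_{(\sigma)}$ is the norm of $X_\pm^{\sigma,b'}$, or of $H^\sigma$ for a function of $x$ alone. Functions whose frequency is always $\lesssim N_0$ may also be measured in $L^\infty_tL^2_x$ in the hypothesis and in $L^\infty_tH^\sigma$ in the conclusion.
\end{lemma}

\begin{proof}
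Take the geometric mean ${\rm(A)}^{1-\vartheta}{\rm(B)}^\vartheta$, with $\vartheta=\min(\sigma_0/3,1/2)$ if $n=3$ and $\vartheta=1/100$ if $n=2$. It is at most $CM^{\sigma_0}N_0^{-\gamma}\prod L_j^{b'-\gamma}$ for some $\gamma>0$ and $b'<\frac12$. The frequency of the test function is bounded by a multiple of the largest input frequency, so that input absorbs the $\sigma$ derivatives. The second largest input absorbs $M^{\sigma_0}$. For fixed $N_0$, an exceptional pair is summed by Cauchy-Schwarz, and every other frequency takes $O(\log2N_0)$ values. The sums over $N_0$ and $L_j$ converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We verify (A) and (B) for three forms. In doing so we may assume that all Fourier transforms are nonnegative, so that symbols and cutoffs may be enlarged. Let $P_N$ be smooth Littlewood-Paley projections with $P_1=P$. In the proofs of (A) we normalize $L_j^{1/2}\|u_j\|=1$, so that $\|u_j\|_{L^\infty L^2}\lesssim1$.

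\medskip\noindent{\bf Claim 1:} \emph{The form $Q$, with test function $u_4$, satisfies} (A) \emph{and} (B).

By \eqref{G} and \eqref{rj}, $|q|\lesssim N_0^{-1}$. At fixed time, Bernstein's inequality gives
\[
\|P_{N_0}(u_1\overline{u_2})\|_{L^2_x}\lesssim (N^{012}_{\min})^{3/2}\|u_1\|_{L^2_x}\|u_2\|_{L^2_x},
\]
and likewise for $(3,4)$. Both $N_{\min}^{012}$ and $N_{\min}^{034}$ are $\lesssim\min(M,N_0)$. Since $\|u_j\|_{L^4L^2}\lesssim L_j^{1/4}\|u_j\|$, we obtain (B).

For $N_0\lesssim1$, (B) implies (A). Let $N_0\gg1$. The bound (A) is symmetric in the two pairs, and so are the properties of $q$ used in Lemma \ref{symbol}. Hence we may assume $L^{12}\le L^{34}$, and we treat $w_1,\dots,w_5$ in turn. The weights which depend on $L_0$ involve only $O(\ell)$ values of $L_0$, so it suffices to bound each term by $\ell^2\nu$.

\emph{The weight $w_1$.} Say $N_{\min}=N^{12}_{\min}$. Apply Lemma \ref{Str} to $u_1$ and $u_2$. If the pair is high, first split both into cubes of side $N_0$ and sum by Cauchy-Schwarz. This gives $\|P_{N_0}(u_1\overline{u_2})\|_{L^1L^\infty}\lesssim\ell\nu N_0N_{\min}$. We conclude with $\|u_3\overline{u_4}\|_{L^\infty L^1}\lesssim1$.

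\emph{The weights $w_2$ and $w_3$.} Let $\Pi$ be the projection onto $\la\xi\ra\sim N_0$, $\la|\tau|-|\xi|\ra\lesssim L_0$. Then
\begin{equation}\label{bil}
\|\Pi(u_1\overline{u_2})\|\lesssim(\log2N_0)^{1/2}\nu N_0(L_0/L^{12})^{1/2}.
\end{equation}
To see this, dualize and apply Lemma \ref{Str} to the dual function. Put the factor with the larger modulation in $L^2L^2$ and the other one in $L^\infty L^2$. Using \eqref{bil} for both pairs settles $w_2$. If $(1,2)$ is not high, Lemma \ref{Str} gives $\|u_1\overline{u_2}\|\lesssim\ell N_0$. Together with \eqref{bil} for $(3,4)$, this settles $w_3$.

\emph{The weight $w_4$.} By Bernstein's inequality, $\|P_{N_0}(u_1\overline{u_2})\|_{L^\infty L^2}\lesssim N_0^{3/2}$. Split $u_3,u_4$ into cubes of side $N_0$. Put the one with the larger modulation in $L^2L^2$ and the other in $L^2L^\infty$. Then
\[
\|P_{N_0}(u_3\overline{u_4})\|_{L^1L^2}\lesssim\ell\nu(N_0N_3/L^{34})^{1/2}\lesssim\ell\nu N_0^{1/2}.
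\]

\emph{The weight $w_5$.} Substitute $\tau_j=e_j+h_j$ and let $f_j(\xi_j)=\widehat{u_j}(e_j+h_j,\xi_j)$. Then $\int\|f_j\|\,dh_j\lesssim1$. Put $\Omega=e_1-e_2+e_3-e_4$ and $h=h_1-h_2+h_3-h_4$. It suffices to show that, for almost every $h$,
\begin{equation}\label{schur}
\int_{\substack{|\xi|\lesssim N_0\\ \alpha_1,\alpha_2\lesssim\theta}}(\theta_{13}\theta_{24})^{1/2}f_1f_2f_3f_4\,\delta(\Omega+h)\,d\xi_1d\xi_3d\xi\lesssim\nu N_0^2\theta\prod\|f_j\|,
\end{equation}
where $\xi_2=\xi_1-\xi$ and $\xi_4=\xi_3+\xi$.

For fixed $\xi_1,\xi_3$ we have $|\nabla_\xi\Omega|=\theta_{24}$. Hence $\int\theta_{24}\,\delta(\Omega+h)\,d\xi$ is at most the surface measure of the part of $\{\Omega=-h\}$ inside a cylinder of length $O(N_0)$ and radius $O(N_0\theta)$. This level set is an ellipsoid, one sheet of a hyperboloid, or a plane, and so it bounds a convex set. Its measure inside the cylinder is therefore at most the measure of the boundary of the cylinder. That measure is $O(N_0^2\theta)$ for $n=3$ and $O(N_0)$ for $n=2$. Since $\theta\ge N_0^{-1/2}$, both are $O(\nu N_0^2\theta)$.

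The same bound holds for $\int\theta_{13}\,\delta(\Omega+h)\,d\xi$ with $\xi_2,\xi_4$ fixed. Now \eqref{schur} follows by applying Cauchy-Schwarz to $\theta_{24}^{1/2}f_1f_3$ and $\theta_{13}^{1/2}f_2f_4$.

\medskip\noindent{\bf Claim 2:} \emph{The form $\iint\zeta(t)\Lambda^{-1/2}e^{\pm it|\nabla|}f\cdot\mathcal J(u_1,u_2)\,dx\,dt$ satisfies} (A) \emph{and} (B) \emph{with any choice of test function, where $N_0$ is the frequency of $f$.}

Since $|\mathsf j_{12}|\le2$, Bernstein's inequality gives the bound $N_0^{-1/2}(N_{\min}^{012})^{3/2}$, hence (B). The part of the first factor at modulation $L_0$ has norm $\lesssim N_0^{-1/2}L_0^{-2}\|f\|$. On it, $|\mathsf j_{12}|\lesssim(L_0L^{12}/N_0)^{1/2}$ by \eqref{rj} and \eqref{angle}. By \eqref{bil} its contribution is $\lesssim\ell\nu L_0^{-1}\|f\|$. Summing over $L_0$ gives (A).

\medskip\noindent{\bf Claim 3:} \emph{Let $z_3,z_4$ be measured in $L^\infty_tL^2_x$, and let $N_0$ be the largest of the four frequencies. The integral of the product of $\Lambda^{-1/2}u_1$, $\Lambda^{-1/2}u_2$, $\Lambda^{-1/2}z_3$, $\Lambda^{-1/2}z_4$, or of their conjugates, satisfies} (A) \emph{and} (B) \emph{with any choice of test function.}

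The two largest frequencies are $\sim N_0$, and the other two are $\le M$. Bernstein's inequality for the latter gives (B). For (A), split $u_1$ into cubes of side $\mu=\min(N_1,N_3)$. The products of the pieces with $z_3$ are almost orthogonal, so Lemma \ref{Str} yields
\[
(N_1N_3)^{-1/2}\|u_1z_3\|\lesssim\ell\,(\mu/N_3)^{1/2}N_1^{(n-3)/4}\|z_3\|_{L^\infty L^2}\lesssim\ell\max(N_1,N_3)^{(n-3)/4}\|z_3\|_{L^\infty L^2}.
\]
The same holds for $u_2z_4$, and (A) follows.

\medskip\noindent{\bf The iteration.}
Take $b'$ from Lemma \ref{sum} with $\sigma_0=\sigma$, and let $b=1-b'$. We use the following standard facts, see \cite[Section 2.6]{T}. The Duhamel operator maps $X_\pm^{\sigma,-b'}[0,T]$ to $X_\pm^{\sigma,b}[0,T]$. Multiplication by the indicator function of a time interval $I$ is bounded on $X_\pm^{\sigma,b'}$. For $|I|\le1$ it maps $X_\pm^{\sigma,b}$ to $X_\pm^{\sigma,b'}$ with norm $O(|I|^\gamma)$, for some $\gamma>0$. We also need
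\begin{equation}\label{low}
\sup_{|\xi|\le2}|\widehat{fg}(\xi)|\lesssim\|f\|_{H^{1/2}}\|g\|_{H^{-1/2}},\qquad \|fg\|_{H^{s-1}}\lesssim\|f\|_{H^s}\|g\|_{H^{1/2}}+\|f\|_{H^{1/2}}\|g\|_{H^s}.
\end{equation}

Given $(u_\pm,\A)$, define $A_0$ and $\C$ by \eqref{a1}. Solve \eqref{a3} by $\B=\B^1+\B^2+\B^3$. Here $\B^1$ is the free wave with the given data, and $\B^2,\B^3$ are the Duhamel integrals of the quadratic and the cubic term. The new potential is $\B+\C$. The new $u_\pm$ is obtained by solving \eqref{half}, with this $\B$ on the right side. We multiply each factor $u_\pm$ by $1_{[0,T]}$ and estimate the terms as follows.
\begin{itemize}
\item By \eqref{low}, $\C$ is bounded in every $Z^k$, with a factor $T$.
\item Claim 2 with test function $f$ bounds $\int_Ie^{\pm it'|\nabla|}\mathcal J\,dt'$ in $H^{s-1}$, with a factor $|I|^\gamma$. Thus $(\B^2,\partial_t\B^2)\in C_t(H^s\times H^{s-1})$.
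\item Claim 3 with test function $z_4$ bounds $|\phi|^2(1-P)\A$ in $L^1_tH^{s-1}$. With test function $u_2$ it bounds $\Lambda^{-1/2}(|(1-P)\A|^2\phi)$ in $X_\pm^{\sigma,-b'}$.
\item Claim 1 bounds the joint contribution of $A_0$ and $\B^2$ to \eqref{pair}.
\item Claim 2 with test function $u_2$ bounds the contribution of $(1-P)\B^1$ to \eqref{pair}. It also covers $(1-P)\B^3$, which is an integral over $t'$ of free waves multiplied by $1_{t>t'}$. Their data are integrable in $H^s\times H^{s-1}$, and the cutoff can be moved onto the test function.
\item Apart from $(m^2-1)\phi$, every remaining term contains one of $P\A$, $P\B^1$, $P\B^3$, $\C$, $\dv\C$. These are bounded together with all spatial derivatives. So all these terms, including $|\phi|^2P\A$ in \eqref{a3}, are bounded in $L^\infty_tH^{s-1}$ by \eqref{low}.
\end{itemize}
Apart from the free evolution of the data, every term is multilinear and carries a positive power of $T$. The contraction principle gives existence, uniqueness and Lipschitz dependence. If we keep $\sigma_0=s-\frac12$ and increase $\sigma$ in Lemma \ref{sum}, the resulting estimates are linear in the higher norm. This gives persistence of regularity.
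\end{proof}

\section{Proof of Theorem \ref{T1}}

The Sobolev product law $H^s\cdot H^{s-1}\subset H^{s-2}$ holds in our range of $s$. Together with \eqref{low} it gives
\begin{equation}\label{E}
\|\nabla\Delta^{-1}(fg)\|_{Z^{s-1}}\lesssim\|f\|_{H^s}\|g\|_{H^{s-1}}.
\end{equation}
Hence the substitution $\mathbf b=\dot{\mathbf a}-\nabla\Delta^{-1}\im(\phi_0\overline{\phi_1})$ identifies $\mathcal D^s$ with the linear data space of Theorem \ref{T3}. It is bi-Lipschitz on bounded sets. Truncating the high frequencies of $(\phi_0,\phi_1,\mathbf a,\mathbf b)$ shows that smooth data are dense.

Let the data be smooth, and let $(\phi,A)$ be the solution given by Theorem \ref{T3}. Put
\[
\chi=\int_0^t|\nabla|^{-2}\big(P-\cos((t-t')|\nabla|)\big)\rho(t')\,dt',\qquad \widetilde\phi=e^{i\chi}\phi,\qquad\widetilde A_\mu=A_\mu+\partial_\mu\chi .
\]
The symbol in this integral is smooth. By \eqref{a1},
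\[
\widetilde A_0=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}\rho(t')\,dt',\qquad
\widetilde\A=\B+\int_0^t\cos((t-t')|\nabla|)\nabla\Delta^{-1}\rho(t')\,dt' .
\]
Thus $\partial_t\widetilde A_0=\dv\widetilde\A$, and $(\widetilde\phi,\widetilde A)$ is a smooth solution in Lorenz gauge with the data \eqref{data}. It is unique, since in this gauge \eqref{MKG} is a semilinear wave system. This proves (i). It remains to estimate the solution in terms of the norms in Theorem \ref{T3}.

\medskip\noindent{\bf Claim 1:} \emph{The function $(1-P)\int_0^te^{\pm it'|\nabla|}|\nabla|^{-1}\rho\,dt'$ is bounded in $H^r$.}

Test the part at frequency $N_0$ against a free wave. Of the three factors, put the one with the lowest frequency $\mu=N_{\min}^{012}$ in $L^2L^\infty$ by Lemma \ref{Str}, and the other two in $L^\infty L^2$. By \eqref{rj}, the $L^2$ norm of the dyadic piece is at most
\[
CN_0^{-1}(N^{12}_{\max}/N^{12}_{\min})^{1/2}\mu^{(n+1)/4}(\log2\mu)^{1/2}(N_1N_2)^{-\sigma}c_{N_1}c_{N_2},
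\]
where $(c_N)$ is square summable. The sum over $N_1,N_2$ is $\lesssim N_0^{-\min(s,\,2s-(n+1)/4)}(\log2N_0)^2$, which proves the claim.

\medskip
By Claim 1, \eqref{F} and \eqref{E}, the functions $(1-P)\widetilde A$ and $(1-P)F$ are bounded in $H^r$ and $H^{s-1}$. For the low frequencies, note that $(\partial_t^2-\Delta)(\widetilde A-A^{hom})=j$ with zero data. The current is gauge invariant and is a product of functions in $H^{1/2}$ and $H^{-1/2}$. By \eqref{low}, the Fourier transforms of $\widetilde A-A^{hom}$ and of its time derivative are bounded on $|\xi|\le2$. This gives the assertions on the potential and the field, and the first remark in Section 1.

To estimate $\widetilde\phi$, let $\mathcal M$ be the Banach algebra of pointwise multipliers on $H^s$. By duality and interpolation, its elements also act on $H^a$ for $|a|\le s$, and in particular on $H^{s-1}$. Put $W=\nabla\Delta^{-1}(1-P)\widetilde A_0$.

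\medskip\noindent{\bf Claim 2:} \emph{$\chi$ and $W$ are bounded in $\mathcal M$.}

By \eqref{low}, $P\chi$ is bounded in every $H^k$. If $n=2$, choose $r>\max(0,s-1)$ in Claim 1. Then $\chi$ and $W$ are bounded in $H^{r+1}\subset\mathcal M$.

Let $n=3$, and let $p$ be smooth and homogeneous of degree $-2$ on $\R^3\setminus\{0\}$. It suffices to prove, for some $\vartheta>0$ and all $0<|t|\le1$, the fixed time estimate
\begin{equation}\label{mult}
\big\|(1-P)e^{it|\nabla|}p(-i\nabla)(f_1f_2)\big\|_{\mathcal M}\lesssim|t|^{-1+\vartheta}\|f_1\|_{H^s}\|f_2\|_{H^{s-1}},
\end{equation}
because the right side is integrable in $t$.

We test against $f_3f_4$ with $f_3\in H^s$ and $f_4\in H^{-s}$, and decompose dyadically. Let $K$ be the kernel of the part of the operator at frequency $N_0\ge2$. By stationary phase,
\[
|K(x)|\lesssim\frac{N_0}{1+N_0|t|}\big\la N_0(|x|-|t|)\big\ra^{-2}.
\]
On every sphere $\Sigma$ we have $\int_\Sigma|f|^2\,dS\le2\|f\|\|\nabla f\|$, as one sees by integrating along the outward rays. Using polar coordinates, or else the bound for $\|K\|_{L^\infty}$, we obtain for $f$ of frequency $N$
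\[
\big\||K|*|f|^2\big\|_{L^\infty}\lesssim\frac{\min(N,N_0)}{1+N_0|t|}\|f\|^2 .
\]
Consider $\iint|K(x-y)||f_1f_2|(y)|f_3f_4|(x)\,dx\,dy$. We apply Cauchy-Schwarz, grouping the lower frequency factor at $y$ with the higher frequency factor at $x$, and conversely. The result is
\[
\Big|\int K*(f_1f_2)\,f_3f_4\,dx\Big|\lesssim\frac{(N^{012}_{\min}N^{034}_{\min})^{1/2}}{1+N_0|t|}\prod\|f_j\| .
\]
Write $f_j=\Lambda^{-1/2}u_j$ for $j=1,3$ and $f_j=\Lambda^{1/2}u_j$ for $j=2,4$. Since $N_{\min}^{012}N_{\max}^{12}/N^{12}_{\min}\lesssim N_0$, and likewise for $(3,4)$, the last bound is $\lesssim|t|^{-1}\prod\|u_j\|$. This is (A) with the constant $|t|^{-1}$. In terms of the $u_j$ the symbol is $O(N_0^{-1})$, so (B) holds uniformly in $t$, exactly as for $Q$. The proof of Lemma \ref{sum}, with $\sigma_0=\sigma$, now gives \eqref{mult}.

\medskip
By Claim 2, $e^{i\chi}$ is bounded in $\mathcal M$. Hence $\widetilde\phi$ is bounded in $H^s$, and $\widetilde D_\mu\widetilde\phi=e^{i\chi}D_\mu\phi$ is bounded in $H^{s-1}$. So is
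\[
\partial_t\widetilde\phi=e^{i\chi}\pi+i\big((P\widetilde A_0)\widetilde\phi+\dv(W\widetilde\phi)-W\cdot\nabla\widetilde\phi\big).
\]
All the estimates above are multilinear, and the exponential is locally Lipschitz on $\mathcal M$. So they also hold for differences of solutions, which proves (ii). Continuity in time is inherited from the smooth solutions. Statement (iii) follows from Theorem \ref{T3} and the same estimates with larger $s$. \qed

\section{Proof of Theorem \ref{T2}}

In this section $r=|x|$, and $\lambda$ is a large parameter. We use radial solutions of
\begin{equation}\label{rad}
\partial_t\phi=\pi+iA_0\phi,\qquad\partial_t\pi=(\Delta-m^2)\phi+iA_0\pi,\qquad-\Delta A_0=\rho=\im(\phi\bar\pi),
\end{equation}
with $A_0$ vanishing at infinity. They solve \eqref{MKG} with $\A=0$, because $\partial_tF_{0k}$ and $j_k$ are radial vector fields with the same divergence. The gauge function
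\begin{equation}\label{chi}
\chi=-\int_0^t\cos((t-t')|\nabla|)A_0(t')\,dt'
\end{equation}
turns them into solutions in Lorenz gauge with data $(\phi(0),\pi(0),0,-\nabla A_0(0))$.

In both cases below, the nonlinearity of \eqref{rad} is locally Lipschitz on $H^1\times L^2$, by \eqref{newton} or by \eqref{hardy}. By the usual energy method, smooth data have a smooth solution as long as this norm stays bounded.

\medskip\noindent{\bf Case 1: $s<\frac12$ and $n=2,3$.}
We separate two opposite charges. Fix a real function $h\in C_c^\infty((2,3))$, $h\ne0$. For small $a>0$ put
\[
\phi^*=\tfrac a2\lambda^{-1/2}r^{-(n-1)/2}\sum_\pm h(r\pm t)e^{i\lambda(r\pm t)},\qquad0\le t\le1 .
\]
Solve \eqref{rad} with data $(\phi^*(0),0)$. Then $F(0)=0$, and $\|\phi(0)\|_{H^s}\to0$ as $\lambda\to\infty$. The solution is supported in $1\le r\le4$ and has total charge zero. Therefore $A_0=0$ for $r\ge4$, and the formula $\partial_rA_0=-r^{1-n}\int_0^r\rho\, y^{n-1}dy$ gives
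\begin{equation}\label{newton}
\|A_0\|_{W^{1,\infty}}\lesssim\|\rho\|_{L^1}\le\|\phi\|\|\pi\|.
\end{equation}

Use the norm $\|\cdot\|_\sharp=\lambda^{1/2}\|\cdot\|_{L^2\times H^{-1}}+\lambda^{-1/2}\|\cdot\|_{H^1\times L^2}$. The linear flow is bounded in it, and \eqref{newton} gives $\|(A_0\phi,A_0\pi)\|_\sharp\lesssim\|(\phi,\pi)\|_\sharp^3$. Also $\|(\phi^*,\partial_t\phi^*)\|_\sharp\lesssim a$. The error $(\partial_t^2-\Delta+m^2)\phi^*=(m^2+c_nr^{-2})\phi^*$, as a second component, has norm $O(\lambda^{-1})$. By a continuity argument, the solution exists on $[0,1]$ and
\[
\|(\phi,\pi)-(\phi^*,\partial_t\phi^*)\|_\sharp\lesssim a^3+\lambda^{-1}.
\]
Computing $\im(\phi^*\overline{\partial_t\phi^*})$, we find
\[
\|\rho(t_0)-a^2\rho_*\|_{L^1}\lesssim a^4+\lambda^{-1},\qquad\rho_*=\tfrac14r^{1-n}\big(h(r-t_0)^2-h(r+t_0)^2\big).
\]

Since $\rho_*$ is nonzero and compactly supported, there is a Schwartz function $g$ with $\int\rho_*(1-P)g\,dx=1$. Fix $a$ small. Then $\int\rho(t_0)(1-P)g\,dx\ge a^2/2$ for large $\lambda$. As $\rho=\partial^kF_{0k}$, we get $\|(1-P)F(t_0)\|_{H^{s-1}}\ge c>0$, with $c$ independent of $\lambda$.

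Both $\phi$ and $A_0$ are compactly supported. So a sum of $k$ widely separated translates of the solution is again a solution. For this sum, $\|(1-P)F(t_0)\|_{H^{s-1}}\ge c\sqrt k/2$ if the separation is large enough. Choose first $k$, then $\lambda$, and then the separation. The transformation \eqref{chi} does not change $F$, so Case 1 is proved.

\medskip\noindent{\bf Case 2: $s=\frac12$ and $n=3$.}
We let a focusing imaginary wave cross a fixed real one. The two hardly interact, but they produce a large gauge function at the focus.

\medskip\noindent{\bf Step 1: The fixed wave.}
There are real radial solutions $v$ of $(\partial_t^2-\Delta+m^2)v=0$, with data $(f,0)$ and $f\in C_c^\infty$, such that $\|f\|_{H^{1/2}}\le\epsilon/2$ and
\[
\Gamma=\int_0^{t_0}V(t)\,dt,\qquad V(t)=v(t,x)\big|_{|x|=t_0-t},
\]
is as large as we please.

To see this, let $h(y)=yf(|y|)$, so that $\|f\|_{H^{1/2}(\R^3)}\sim\|h\|_{H^{1/2}(\R)}$. For $m=0$,
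\[
\Gamma=\int_0^{t_0}\frac{h(t_0)-h(t_0-2r)}{2r}\,dr .
\]
Since $H^{1/2}(\R)\not\subset L^\infty$, we can take $h$ odd, supported in $t_0/2\le|y|\le3t_0/2$ and small in $H^{1/2}$, with $h(t_0)=\max|h|$ arbitrarily large. The integrand is then nonnegative, and $\Gamma\ge\frac12h(t_0)\log3$. A mass changes $v$ by $O(\|f\|)$ in $H^1$. By radial symmetry this is $O(r^{-1/2}\|f\|)$ pointwise, so $\Gamma$ changes by $O(1)$.

Below, constants $C_v$ may depend on $v$. The constants $C$ and the implicit constants do not. None of them depends on $\lambda$.

\medskip\noindent{\bf Step 2: The focusing wave.}
Fix real radial functions $U_0,U_1\in C_c^\infty(\{r<1\})$ such that $U_0\ne0$ and $U_1=r^2$ near the support of $U_0$. Let $U$ be the free wave with data $(U_0,U_1)$. For small $\eta>0$ put
\[
U_\lambda=\eta\lambda^{-1}U(\lambda(t-t_0),\lambda x),\qquad\psi=\Delta U_\lambda,\qquad Y=\partial_tU_\lambda,\qquad\varrho=\lambda^{-1}+t_0-t .
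\]
For $0\le t\le t_0$ these waves are supported in the shell $S_t=\{|r-(t_0-t)|\le\lambda^{-1}\}$, and
\[
|\partial^kU_\lambda|\lesssim\eta\lambda^{k-2}\varrho^{-1},\qquad|S_t|\lesssim\varrho^2\lambda^{-1}.
\]
The inequality $\int_{|x|=r}|z|^2dS\le r\|\nabla z\|^2$ and duality give
\begin{equation}\label{shell}
\|z\|_{L^2(S_t)}\lesssim(\varrho/\lambda)^{1/2}\|\nabla z\|,\qquad\|1_{S_t}z\|_{\dot H^{-1}}\lesssim(\varrho/\lambda)^{1/2}\|z\| .
\end{equation}
By the inequalities of Hardy and Sobolev,
\begin{equation}\label{hardy}
\|\Delta^{-1}(zz')\|_{L^\infty}+\|\nabla\Delta^{-1}(zz')\|_{L^3}\lesssim\|\nabla z\|\|z'\| .
\end{equation}

\medskip\noindent{\bf Step 3: Stability.}
Solve \eqref{rad} with the data of $v+i\psi$ at $t=0$, and write
\[
\phi=v+i\psi+w,\qquad \pi=\partial_t(v+i\psi)+w'.
\]
Let $\|\cdot\|_*=\|\cdot\|_{L^2\times H^{-1}}+\lambda^{-1/2}\|\cdot\|_{H^1\times L^2}$ and $y(t)=\|(w,w')(t)\|_*$. By Duhamel's formula,
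\begin{equation}\label{duh}
y(t)\lesssim\int_0^t\big(\|(A_0\phi,A_0\pi)\|_*+\|(0,\psi)\|_*\big)\,dt' .
\end{equation}
We claim that $y\le\lambda^{-3/4}$ on $[0,t_0]$ if $\eta$ is small and $\lambda$ is large. We assume this bound on an initial interval and improve it there.

The charge density of $v+i\psi$ is
\[
\psi\,\partial_tv-v\Delta Y=-\Delta(vY)+\dv(\partial_tv\,\nabla U_\lambda+2Y\nabla v)-\nabla\partial_tv\cdot\nabla U_\lambda-Y\Delta v .
\]
Write $\rho=-\Delta(vY)+\rho_1+\im(w\overline{w'})$, and consider the norm $\|\cdot\|_{\dot H^{-1}}+\lambda^{-1}\|\cdot\|$. The terms of $\rho_1$ are of three kinds.
\begin{itemize}
\item The last three terms in the display above have norm at most $C_v\lambda^{-3/2}$.
\item The products of $(v,\partial_tv)$ with $(w',w)$ have norm at most $C_vy$.
\item The products $\psi w'$ and $w\Delta Y=\dv(w\nabla Y)-\nabla w\cdot\nabla Y$ have norm at most $C\eta\varrho^{-1/2}y$, by \eqref{shell}.
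\end{itemize}
Moreover, $\|w\overline{w'}\|_{\dot H^{-1}}\lesssim\|w\|_{L^3}\|w'\|\lesssim\lambda^{3/4}y^2\le y$. Hence $A_0=vY+H$, where
\begin{equation}\label{H}
\|\nabla H\|\le\beta:=C\eta\varrho^{-1/2}y+C_v(y+\lambda^{-3/2}).
\end{equation}
Apply $\|z\|_{L^\infty}+\|\nabla z\|_{L^3}\lesssim\|\nabla z\|^{1/2}\|\Delta z\|^{1/2}$ to $\Delta^{-1}\rho_1$, and \eqref{hardy} to the quadratic term. This gives
\[
\|H\|_{L^\infty}+\|\nabla H\|_{L^3}\lesssim\lambda^{1/2}\beta+\lambda y^2\le C_v\varrho^{-1/2}.
\]
The left side controls $H$ as a multiplier on $H^1$, $L^2$ and $H^{-1}$.

If $z,z'$ are supported in $S_t$, then \eqref{shell} gives $\|(z,z')\|_*\lesssim\lambda^{-1/2}(\|\nabla z\|+\|z'\|)$. With this and one more use of \eqref{shell}, we obtain
\begin{align*}
&\|H(\psi,\partial_t\psi)\|_*\le C\eta\varrho^{-1/2}\beta,\qquad\|H(v,\partial_tv)\|_*\le C_v\beta,\qquad\|H(w,w')\|_*\le C_v\varrho^{-1/2}y,\\
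&\|vY(\phi,\pi)\|_*\le C_v(\lambda^{-1}\varrho^{-1}+y),\qquad\|(0,\psi)\|_*\lesssim\lambda^{-1}.
\end{align*}
Thus \eqref{duh} becomes
\[
y(t)\le\int_0^t\big((C\eta^2\varrho^{-1}+C_v\varrho^{-1/2})y+C_v\lambda^{-1}\varrho^{-1}\big)\,dt' .
\]
Gronwall's inequality gives $y\le C_v\lambda^{-1+C\eta^2}\log\lambda$. If $C\eta^2\le\frac18$ and $\lambda$ is large, this is at most $\frac12\lambda^{-3/4}$. The claim follows, and the solution exists on $[0,t_0]$.

\medskip\noindent{\bf Step 4: The gauge function.}
On $S_t$ we have $|v-V(t)|\le C_v\lambda^{-1}$. Together with \eqref{H}, this yields
\[
\int_0^{t_0}\|\nabla(A_0-V(t)Y)\|\,dt\le C_v\lambda^{-3/4}.
\]
The dilation $z\mapsto z(\cdot/\lambda)$ multiplies the $\dot H^1$ norm by $\lambda^{1/2}$. So the contribution of $A_0-V(t)Y$ to $\chi(t_0,\cdot/\lambda)$ in \eqref{chi} tends to zero in $L^6$. Since $Y$ is a free wave,
\[
2\cos((t_0-t)|\nabla|)Y(t)=Y(t_0)+Y(2t-t_0).
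\]
At the point $x/\lambda$, the first term equals $\eta U_1(x)$. The second is bounded, and it vanishes unless $2\lambda(t_0-t)\le1+|x|$. Therefore $\chi(t_0,\cdot/\lambda)\to-\frac12\eta\Gamma U_1$ in $L^2_{loc}$.

Also $\|w(t_0)\|_{L^3}\to0$. Hence the field $\widetilde\phi=e^{i\chi}\phi$ in Lorenz gauge satisfies
\[
\lambda^{-1}\widetilde\phi(t_0,\cdot/\lambda)\to i\eta\,e^{-i\eta\Gamma r^2/2}\Delta U_0\quad\text{in }L^2_{loc}.
\]
The $\dot H^{1/2}$ norm is invariant under this rescaling and is weakly lower semicontinuous. So
\[
\liminf_{\lambda\to\infty}\|\widetilde\phi(t_0)\|_{\dot H^{1/2}}\ge\eta\,\|e^{-i\eta\Gamma r^2/2}\Delta U_0\|_{\dot H^{1/2}} .
\]
As $\Gamma\to\infty$, the functions on the right have fixed compact support and fixed $L^2$ norm, and they tend weakly to zero. By Rellich's theorem, their $\dot H^{1/2}$ norms tend to infinity.

On the other hand, $\|\phi_0\|_{H^{1/2}}+\|\phi_1\|_{H^{-1/2}}\le\epsilon/2+C\eta$ and $\|\dot{\mathbf a}\|=\|\nabla A_0(0)\|\le C_v\lambda^{-1/2}$. We choose first $\eta$ small, then $v$ with $\Gamma$ large, and finally $\lambda$ large. This completes the proof. \qed

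\begin{thebibliography}{99}
\bibitem{AFS} P. d'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local well-posedness of the Maxwell-Dirac system}, Amer. J. Math. 132 (2010), 771--839.
\bibitem{AS} P. d'Ancona and S. Selberg, \emph{Global well-posedness of the Maxwell-Dirac system in two space dimensions}, J. Funct. Anal. 260 (2011), 2300--2365.
\bibitem{C} S. Cuccagna, \emph{On the local existence for the Maxwell-Klein-Gordon system in $\R^{3+1}$}, Comm. Partial Differential Equations 24 (1999), 851--867.
\bibitem{CP} M. Czubak and N. Pikula, \emph{Low regularity well-posedness for the 2D Maxwell-Klein-Gordon equation in the Coulomb gauge}, arXiv:1308.6532.
\bibitem{J} J. D. Jackson, \emph{From Lorenz to Coulomb and other explicit gauge transformations}, Amer. J. Phys. 70 (2002), 917--928.
\bibitem{KM} S. Klainerman and M. Machedon, \emph{On the Maxwell-Klein-Gordon equation with finite energy}, Duke Math. J. 74 (1994), 19--44.
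\bibitem{KT} S. Klainerman and D. Tataru, \emph{On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. 12 (1999), 93--116.
\bibitem{MS} M. Machedon and J. Sterbenz, \emph{Almost optimal local well-posedness for the (3+1)-dimensional Maxwell-Klein-Gordon equations}, J. Amer. Math. Soc. 17 (2004), 297--359.
\bibitem{P1} H. Pecher, \emph{Low regularity local well-posedness for the Maxwell-Klein-Gordon equations in Lorenz gauge}, Adv. Differential Equations 19 (2014), 359--386.
\bibitem{P2} H. Pecher, \emph{Almost optimal local well-posedness for the Maxwell-Klein-Gordon system with data in Fourier-Lebesgue spaces}, arXiv:1908.05651.
\bibitem{P3} H. Pecher, \emph{Improved well-posedness results for the Maxwell-Klein-Gordon system in 2D}, arXiv:2012.14239.
\bibitem{S} S. Selberg, \emph{Almost optimal local well-posedness of the Maxwell-Klein-Gordon equations in 1+4 dimensions}, Comm. Partial Differential Equations 27 (2002), 1183--1227.
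\bibitem{ST1} S. Selberg and A. Tesfahun, \emph{Finite-energy global well-posedness of the Maxwell-Klein-Gordon system in Lorenz gauge}, Comm. Partial Differential Equations 35 (2010), 1029--1057.
\bibitem{ST2} S. Selberg and A. Tesfahun, \emph{Ill-posedness for the Maxwell-Dirac system below charge in space dimension three and lower}, arXiv:2002.09717.
\bibitem{T} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.
\end{thebibliography}

\end{document}
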